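\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\odots}{\otimes\cdots\otimes}
\newcommand{\wdots}{\wedge\cdots\wedge}
\newcommand{\p}{\partial}
\newcommand{\pK}{\partial_{\rm K}}
\newcommand{\pCE}{\partial_{\rm CE}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lc}[1]{_{[#1]}}
\newcommand{\hc}[1]{_{\langle#1\rangle}}

\begin{document}

\title{\sc Cyclic cohomology of Lie algebras by integration over simplices}
\author{Claude}
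\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Rangipour and S\"utl\"u which
identifies the cyclic and periodic cyclic cohomology of a Lie algebra, with
stable anti-Yetter-Drinfeld coefficients, with those of its enveloping Hopf
algebra. A single explicit map, the antisymmetrization followed by the
integral of the exponentiated coaction over a simplex, intertwines both pairs
of differentials. For one pair this is the fundamental theorem of calculus,
and for the other it is the subdivision of a prism.
\end{abstract}

\section{Introduction}

The classical link between a Lie algebra $\g$ and its enveloping algebra
$U=U(\g)$ is the antisymmetrization map
\begin{equation}\label{alpha}
\begin{split}
&\alpha:\wedge^n\g\ot V\longrightarrow V\ot U^{\ot n},\\
&\alpha(Y_1\wdots Y_n\ot v)=\sum_{\rho\in S_n}\sgn(\rho)\,
v\ot Y_{\rho(1)}\odots Y_{\rho(n)}.
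\end{split}
\end{equation}
With it Connes and Moscovici \cite[Proposition 7]{CM} expressed the periodic
Hopf cyclic cohomology of $U$, with coefficients in a character, as Lie
algebra homology; see also \cite{Cr}. Rangipour and S\"utl\"u
\cite[Theorem 6.2]{RS} extended this result to stable anti-Yetter-Drinfeld
(SAYD) modules $V$, which carry a coaction as well as an action:
\begin{equation}\label{main}
HC^\bullet(\g,V)\cong HC^\bullet(U,V),\qquad
HP^\bullet(\g,V)\cong HP^\bullet(U,V).
\end{equation}
Their theorem is also presented in \cite[\S5.3.1]{Su}, and it is applied to
characteristic classes of foliations in \cite{RS2}.

The argument of \cite{RS} filters $V$ by means of \cite[Lemma 6.2]{JS}, and
compares the first pages of two spectral sequences by the theorem of Connes
and Moscovici. The comparison is induced by $\alpha$, which in general is not
a map between the filtered complexes themselves (Example \ref{low}). Such a
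map is what one needs to pass from the first pages to the limits, and the
arXiv text of \cite{RS}, whose numbering we follow, does not supply one.

Here we write the map down. If $\xi_j$ denotes the coaction followed by
multiplication into the $j$th copy of $U$, it is
\[
\Phi=\int_{0\le t_1\le\dots\le t_n\le1}
e^{t_1\xi_1+\dots+t_n\xi_n}\,dt\;\circ\;\alpha .
\]
The proof of \eqref{main} then consists of three observations:
\begin{itemize}
\item $b\Phi=-\Phi\pK$, by the fundamental theorem of calculus;
\item $B\Phi=\Phi\pCE$, because $n$ rotated simplices fill a prism;
\item $\Phi$ is bijective on Hochschild cohomology, by the five lemma.
\end{itemize}
The same operators $\xi_j$ turn $V$ into a SAYD module over $U$ in a few
lines. We use no spectral sequence and no result of \cite{RS}, \cite{JS} or
\cite{CM}. Beyond the definition of Hopf cyclic cohomology, the inputs are the
Poincar\'e-Birkhoff-Witt (PBW) theorem and the Koszul resolution of a
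polynomial ring.

The formula for $\Phi$ is an adaptation, in dual form, of the equivariant
Hochschild-Kostant-Rosenberg map of Block and Getzler \cite{BG}. The two
manipulations of simplices are familiar from that work and from iterated
integrals on loop spaces \cite{GJP}. We do not know of an earlier application
of them to \eqref{main}. The idea of filtering $V$, which we keep for the
third observation, comes from \cite{RS}.

We work over $\C$, and $\dim\g=N<\infty$. Summation is suppressed in Sweedler's
notation. Every integrand below is a polynomial with values in a finite
dimensional space, so no question of convergence arises.

\tableofcontents

\section{SAYD coefficients and their cyclic complexes}

This section fixes the two complexes to be compared, and introduces the
operators $\xi_j$ which relate their coefficients.

\subsection{The complex of the enveloping algebra}

A SAYD module over $U$ is a right $U$-module $V$ with a left coaction
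$\nabla(v)=v\hc{-1}\ot v\hc0$ such that
\begin{equation}\label{saydU}
\nabla(vh)=S(h_{(3)})v\hc{-1}h_{(1)}\ot v\hc0h_{(2)},\qquad v\hc0v\hc{-1}=v.
\end{equation}
Let $U$ act diagonally on its tensor powers, and put
$C^n=V\ot_UU^{\ot(n+1)}$. We call the copies of $U$ \emph{slots} and number
them $0,\dots,n$. On $C^n$, the coface $\p_i$ ($0\le i\le n$) applies $\Delta$
in slot $i$, the codegeneracy $\sigma_j$ ($0\le j\le n-1$) applies $\ve$ in
slot $j+1$, and
\[
\tau(v\ot_Uh^0\odots h^n)=v\hc0\ot_Uh^1\odots h^n\ot v\hc{-1}h^0,
\qquad \p_{n+1}=\tau\p_0 .
\]
This is the cocyclic module of \cite{HKRS}. It is identified with the form
used in \cite{RS} by the standard bijection
\begin{equation}\label{ident}
V\ot U^{\ot n}\longrightarrow C^n,\qquad v\ot w\mapsto v\ot_U1\ot w,
\end{equation}
whose inverse is $v\ot_Uh\ot w\mapsto vh_{(1)}\ot S(h_{(2)})\cdot w$.
The extra codegeneracy $\sigma_{-1}=\sigma_{n-1}\tau$ applies $\ve$ in slot
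$0$. The Hochschild and Connes operators on $C^n$ are
\[
b=\sum_{i=0}^{n+1}(-1)^i\p_i,\qquad
B=\sum_{k=0}^{n-1}\big((-1)^{n-1}\tau\big)^k\,\sigma_{-1}\,
\big(1-(-1)^n\tau\big).
\]
Since $\sigma_{-1}\tau=\tau\sigma_0$, the last factor of $B$ may be dropped on
normalized cochains, that is, on those killed by $\sigma_0,\dots,\sigma_{n-1}$.

The triple $(C^\bullet,b,B)$ is a mixed complex: $b^2=B^2=bB+Bb=0$. Form the
bicomplex $C^{p,q}=C^{q-p}$, $p\le q$, where $b$ raises $q$ and $B$ raises
$p$. The cohomology of its direct sum total complex is $HP^\bullet(U,V)$, and
that of the part $p\ge0$ is $HC^\bullet(U,V)$.

\subsection{The complex of the Lie algebra}

\begin{definition}[\cite{RS}]
A SAYD module over $\g$ is a right $\g$-module $V$ with a linear map
$\nabla_\g:V\to\g\ot V$, $v\mapsto v\lc{-1}\ot v\lc0$, whose iterates we write
as $\nabla_\g^k(v)=v\lc{-k}\odots v\lc{-1}\ot v\lc0$, such that
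\begin{align}
&v\lc{-2}\wedge v\lc{-1}\ot v\lc0=0,\label{comod}\\
&\nabla_\g(vY)=v\lc{-1}\ot v\lc0Y+[v\lc{-1},Y]\ot v\lc0\qquad(Y\in\g),
\label{ayd}\\
&v\lc0v\lc{-1}=0.\label{stable}
\end{align}
It is locally conilpotent if each $v\in V$ is killed by some $\nabla_\g^k$.
\end{definition}

For $c=Y_1\wdots Y_n\ot v$ in $\wedge^n\g\ot V$ set
\begin{align*}
\pK c&=v\lc{-1}\wedge Y_1\wdots Y_n\ot v\lc0,\\
\pCE c&=\sum_i(-1)^{i-1}Y_1\wdots\widehat Y_i\wdots Y_n\ot vY_i\\
&\quad+\sum_{i<j}(-1)^{i+j}[Y_i,Y_j]\wedge Y_1\wdots\widehat Y_i\wdots
\widehat Y_j\wdots Y_n\ot v.
\end{align*}
The groups $HC^\bullet(\g,V)$ and $HP^\bullet(\g,V)$ are defined as above, with
$(\wedge^\bullet\g\ot V,\pK,\pCE)$ in place of $(C^\bullet,b,B)$. That this is
a mixed complex will also come out of our proof.

From now on $V$ is a locally conilpotent SAYD module over $\g$. By Remark
\ref{unique} below, local conilpotency is exactly the condition for $V$ to
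have a corresponding module over $U$, so it does not restrict \eqref{main}.

\subsection{Exponentiating the coaction}

For $Y\in\g$ let $Y^{(j)}$ be left multiplication by $Y$ in slot $j$ of
$U^{\ot(n+1)}$, so that $Y\cdot w=\sum_jY^{(j)}w$. On $V\ot U^{\ot(n+1)}$ define
\[
\xi_j(v\ot w)=v\lc0\ot v\lc{-1}^{(j)}w,\qquad
L_Y(v\ot w)=vY\ot w-v\ot Y\cdot w .
\]
The space $C^n$ is the quotient of $V\ot U^{\ot(n+1)}$ by the images of the
$L_Y$.

\begin{lemma}\label{xi}
The operators $\xi_0,\dots,\xi_n$ are locally nilpotent, and they commute with
each other and with every $L_Y$. Hence they act on $C^n$, and there
$\xi_0+\dots+\xi_n=0$.
\end{lemma}

\begin{proof}
They are locally nilpotent because $V$ is locally conilpotent, and they commute
by \eqref{comod}. By \eqref{ayd},
\[
(\xi_jL_Y-L_Y\xi_j)(v\ot w)
=v\lc0\ot[v\lc{-1},Y]^{(j)}w+v\lc0\ot[Y,v\lc{-1}]^{(j)}w=0.
\]
Finally $\sum_j\xi_j(v\ot_Uw)=v\lc0\ot_Uv\lc{-1}\cdot w=v\lc0v\lc{-1}\ot_Uw$,
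which vanishes by \eqref{stable}.
\end{proof}

\begin{proposition}\label{exp}
The module $V$ is a SAYD module over $U$ for the coaction
\begin{equation}\label{nabla}
\nabla(v)=\sum_{k\ge0}\frac1{k!}\,v\lc{-k}\cdots v\lc{-1}\ot v\lc0 .
\end{equation}
\end{proposition}

\begin{proof}
The tensor $\nabla_\g^k(v)$ is symmetric in its $\g$-factors by \eqref{comod}.
So on $V\ot U$ we have $e^{\xi_0}(v\ot h)=v\hc0\ot v\hc{-1}h$. As $\g$ consists
of primitive elements,
\[
(\Id\ot\ve)\,e^{\xi_0}=\Id\ot\ve,\qquad
(\Id\ot\Delta)\,e^{\xi_0}=e^{\xi_1}e^{\xi_0}(\Id\ot\Delta).
\]
Evaluated at $v\ot1$, these are counitality and coassociativity. The identity
$e^{\xi_0}L_Y=L_Ye^{\xi_0}$, evaluated at $v\ot1$, gives
\[
\nabla(vY)=v\hc{-1}\ot v\hc0Y+[v\hc{-1},Y]\ot v\hc0 .
\]
This is the first condition of \eqref{saydU} for $h=Y$. That condition is
multiplicative in $h$, so it holds on all of $U$. The second condition says
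that $e^{\xi_0}$ is the identity of $C^0=V$, and indeed $\xi_0=0$ there.
\end{proof}

\begin{remark}\label{unique}
By PBW, $U$ is the direct sum over $m$ of the spans of the powers $Y^m$,
$Y\in\g$. Let $\pi:U\to\g$ be the projection onto the summand $m=1$. The module
over $U$ \emph{corresponding} to $V$ is characterized by
$(\pi\ot\Id)\nabla=\nabla_\g$, as in \cite[Proposition 5.8]{RS}, and
\eqref{nabla} has this property. There is no other choice. Indeed,
$\pi(h_{(1)})\odots\pi(h_{(k)})$ vanishes for large $k$, and
$h=\sum_k\frac1{k!}\pi(h_{(1)})\cdots\pi(h_{(k)})$, as one sees on $h=Y^m$.
Applying this to $h=v\hc{-1}$ shows that any $U$-coaction inducing $\nabla_\g$
makes $\nabla_\g$ locally conilpotent and is given by \eqref{nabla}. In
particular, the coordinate formula in the proof of \cite[Proposition 5.7]{RS}
has to be read with symmetrized monomials and with these factorials.
\end{remark}

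We now put $E(t_0,\dots,t_n)=e^{t_0\xi_0+\dots+t_n\xi_n}$ on $C^n$. Let $r$ be
the plain rotation
$v\ot_Uh^0\odots h^n\mapsto v\ot_Uh^1\odots h^n\ot h^0$, which is well defined
as $U$ is cocommutative. Then $\tau=re^{\xi_0}$, and we have three rules:
\begin{align}
\p_i\,E(t_0,\dots,t_n)&=E(t_0,\dots,t_i,t_i,\dots,t_n)\,\p_i
\qquad(0\le i\le n),\label{R1}\\
\tau\,E(t_0,\dots,t_n)&=E(t_1,\dots,t_n,t_0+1)\,r,\label{R2}\\
E(t_0+s,\dots,t_n+s)&=E(t_0,\dots,t_n).\label{R3}
\end{align}
The first holds because $\g$ is primitive, the second because $r$ permutes the
$\xi_j$ cyclically, and the third by Lemma \ref{xi}.

\section{Antisymmetrization and integration over simplices}

After two classical facts about $\alpha$, we define $\Phi$ and prove that it
intertwines the differentials. We regard $\alpha$ as a map into $C^n$ through
\eqref{ident}.

\subsection{The antisymmetrization map}

The first fact goes back to Cartier \cite{Ca}; see also
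\cite[\S XVIII.7]{Ka}. The second is the computation behind
\cite[Proposition 7]{CM}.

\begin{lemma}\label{cartier}
For the trivial coefficients $\C$, the map $\alpha$ induces an isomorphism
$\wedge^n\g\cong H^n(U^{\ot\bullet},b)$.
\end{lemma}

\begin{proof}
Tensor products of primitive elements are cocycles. Alternation of the $n$
tensor factors kills every coboundary $bw$: the inner cofaces of $w$ are
symmetric in two adjacent factors, and the outer terms $1\ot w$ and
$(-1)^nw\ot1$ cancel. On the image of $\alpha$, alternation is multiplication
by $n!$. So $\wedge^n\g$ injects into $H^n$.

By PBW, $U\cong S(\g)$ as coalgebras. The graded dual of $(U^{\ot\bullet},b)$,
for the polynomial degree, is therefore the bar complex computing
${\rm Tor}^{S(\g^*)}_\bullet(\C,\C)$. The Koszul resolution gives
${\rm Tor}_n=\wedge^n\g^*$, so $\dim H^n=\dim\wedge^n\g$.
\end{proof}

\begin{lemma}\label{CE}
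On $\wedge^n\g\ot V$, $n\ge1$, we have $\sigma_{-1}\alpha=\alpha\pCE$.
\end{lemma}

\begin{proof}
For $c=Y_1\wdots Y_n\ot v$,
\begin{equation}\label{z}
\sigma_{-1}\alpha(c)=\sum_\rho\sgn(\rho)\,v\ot_UY_{\rho(1)}\odots Y_{\rho(n)}.
\end{equation}
Apply $v\ot_UY\ot w=vY\ot_U1\ot w-v\ot_U1\ot Y\cdot w$ to each summand. The
first terms add up to $\alpha$ of the first sum in $\pCE c$. The second terms
add up to
\[
-\sum_\rho\sum_{k=2}^n\sgn(\rho)\,
v\ot_U1\ot Y_{\rho(2)}\odots Y_{\rho(1)}Y_{\rho(k)}\odots Y_{\rho(n)}.
\]
For $\rho(1)=i<j=\rho(k)$, pairing $\rho$ with $\rho\circ(1\,k)$ turns the
product into $[Y_i,Y_j]$. Moving $i,j$ to the front of $1,\dots,n$ has sign
$(-1)^{i+j-1}$, so the result is $\alpha$ of the second sum in $\pCE c$.
\end{proof}

\subsection{The comparison map}

Let $\Sigma_n=\{0\le t_1\le\dots\le t_n\le1\}$, with Lebesgue measure; the point
$\Sigma_0$ has mass $1$.

\begin{definition}
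We set
\[
I_n=\int_{\Sigma_n}E(0,t_1,\dots,t_n)\,dt,\qquad
\Phi=I_n\alpha:\wedge^n\g\ot V\to C^n .
\]
\end{definition}

The values of $\Phi$ are normalized, since their entries in slots $1,\dots,n$
lie in $U\g=\ker\ve$.

\begin{example}\label{low}
In degrees $0$ and $1$, in the notation of \eqref{ident},
\[
\Phi(v)=v,\qquad
\Phi(Y\ot v)=\sum_{k\ge0}\frac1{(k+1)!}\,v\lc0\ot v\lc{-k}\cdots v\lc{-1}Y .
\]
The coboundary $bv=v\ot1-v\hc0\ot v\hc{-1}$ equals $-\Phi(\pK v)$. It does not
lie in the image of $\alpha$ unless $\nabla_\g^2(v)=0$.
\end{example}

\begin{proposition}\label{b}
We have $b\Phi=-\Phi\pK$.
\end{proposition}

\begin{proof}
Let $y=v\ot_U1\ot Y_1\odots Y_n$. For $0\le j\le n$, let $y_j\in C^{n+1}$ be
obtained from $y$ by inserting $1$ after slot $j$. Thus $\p_0y=y_0$,
$\p_iy=y_{i-1}+y_i$ for $1\le i\le n$, and $r\p_0y=y_n$. Fix $t\in\Sigma_n$,
put $t_0=0$, $t_{n+1}=1$, and let
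\[
G_j(s)=E(t_0,\dots,t_j,s,t_{j+1},\dots,t_n)\,y_j .
\]
By \eqref{R1} and \eqref{R2}, the cofaces of $E(0,t)y$ are $G_0(t_0)$, then
$G_{i-1}(t_i)+G_i(t_i)$ for $1\le i\le n$, and lastly $G_n(t_{n+1})$. Hence
\[
bE(0,t)y=\sum_{j=0}^n(-1)^j\big(G_j(t_j)-G_j(t_{j+1})\big)
=-\sum_{j=0}^n(-1)^j\int_{t_j}^{t_{j+1}}G_j'(s)\,ds .
\]
Differentiating $G_j$ replaces $y_j$ by $\xi_{j+1}y_j$. As $t$ runs over
$\Sigma_n$ and $s$ over $[t_j,t_{j+1}]$, the point
$(t_1,\dots,t_j,s,t_{j+1},\dots,t_n)$ runs over $\Sigma_{n+1}$. Integration in
$t$ therefore gives
\[
bI_ny=-I_{n+1}\sum_{j=0}^n(-1)^j\,
v\lc0\ot_U1\ot Y_1\odots Y_j\ot v\lc{-1}\ot Y_{j+1}\odots Y_n .
\]
Antisymmetrized in $Y_1,\dots,Y_n$, the last sum becomes
$\alpha\pK(Y_1\wdots Y_n\ot v)$.
\end{proof}

\begin{proposition}\label{B}
We have $B\Phi=\Phi\pCE$.
\end{proposition}

\begin{proof}
Both sides vanish in degree $0$. Let $c\in\wedge^n\g\ot V$ with $n\ge1$, and
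put $z=\sigma_{-1}\alpha(c)\in C^{n-1}$. Then
$\sigma_{-1}\Phi(c)=\int_{\Sigma_n}E(u)z\,du$, where $u=(u_1,\dots,u_n)$. By
\eqref{z} we have $rz=(-1)^{n-1}z$, so \eqref{R2} gives
\[
(-1)^{n-1}\tau E(u)z=E(\gamma u)z,\qquad \gamma u=(u_2,\dots,u_n,u_1+1).
\]
Since $\Phi(c)$ is normalized and $\gamma$ preserves volume,
\[
B\Phi(c)=\sum_{k=0}^{n-1}\int_{\gamma^k\Sigma_n}E(u)z\,du .
\]
Write $u_{n+1}=u_1+1$. Then
\[
\gamma^k\Sigma_n=\{u_1\le\dots\le u_{n-k}\le1\le u_{n-k+1}\le\dots\le u_{n+1}\},
\]
so the $n$ simplices correspond to the $n$ gaps of the chain
$u_1\le\dots\le u_{n+1}$ in which the number $1$ can lie. They have disjoint
interiors, and their union is the prism
\[
\{(s,s+t_1,\dots,s+t_{n-1}):0\le s\le1,\ t\in\Sigma_{n-1}\}.
\]
The coordinates $(s,t)$ have Jacobian $1$, and by \eqref{R3} the integrand
equals $E(0,t)z$, which does not depend on $s$. Thus $B\Phi(c)=I_{n-1}z$, and
this is $\Phi(\pCE c)$ by Lemma \ref{CE}.
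\end{proof}

\section{Comparison of the cyclic cohomologies}

It remains to see that $\Phi$ is a quasi-isomorphism. This has to be checked
only for the Hochschild coboundary, where the action of $\g$ plays no role.

\begin{theorem}\label{thm}
Let $\g$ be a finite dimensional Lie algebra and $V$ a locally conilpotent
SAYD module over $\g$, endowed with the corresponding SAYD structure over
$U(\g)$. Then $\Phi$ induces an isomorphism
$H^\bullet(\wedge^\bullet\g\ot V,\pK)\cong H^\bullet(C^\bullet,b)$, and
isomorphisms
\[
HC^\bullet(\g,V)\cong HC^\bullet(U(\g),V),\qquad
HP^\bullet(\g,V)\cong HP^\bullet(U(\g),V).
\]
\end{theorem}

\begin{proof}
Let $F_m=\ker\nabla_\g^m$. Then $F_0=0$, $\bigcup_mF_m=V$, and
$\nabla_\g(F_{m+1})\subseteq\g\ot F_m$. Under the identification
$C^n=V\ot U^{\ot n}$, the maps $\pK$, $b$ and $\Phi$ involve $V$ only through
its coaction, so they respect this filtration. On $F_{m+1}/F_m$ the coaction
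is trivial. There $\pK=0$, the operator $b$ acts on $U^{\ot\bullet}$ alone, and
$\Phi=\alpha/n!$, which is a quasi-isomorphism by Lemma \ref{cartier}. By the
five lemma and induction, $\Phi$ is a quasi-isomorphism for every $F_m$.
Cohomology commutes with increasing unions, and the first claim follows.

As $\Phi$ is injective on each quotient $F_{m+1}/F_m$, it is injective. So
Propositions \ref{b} and \ref{B} show that $\pK$ and $\pCE$ inherit the
identities of a mixed complex from $b$ and $B$. They also show that
$(-1)^q\Phi$, in bidegree $(p,q)$, is a map of bicomplexes. We have just seen
that it is a quasi-isomorphism on each column. For any integer $p_0$, the part
$p\ge p_0$ meets only finitely many columns in each total degree, so by the
five lemma again the map is a quasi-isomorphism on its total complex. The case
$p_0=0$ gives the claim for $HC$, and the union as $p_0\to-\infty$ gives the
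claim for $HP$.
\end{proof}

\begin{remark}
For a trivial coaction we have $\pK=0$ and $\Phi=\alpha/n!$. Theorem \ref{thm}
then yields
$HP^i(U(\g),V)\cong\bigoplus_{n\equiv i\ ({\rm mod}\ 2)}H_n(\g,V)$, so the
result of Connes and Moscovici is recovered as a special case. For a general
coaction, $(-1)^q\Phi$ converts any cyclic cocycle of $\g$ into a Hopf cyclic
cocycle of $U(\g)$ by a closed formula.
\end{remark}

\end{document}
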